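\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\DGra{\mathsf{DGra}}
\def\cSet{\mathsf{cSet}}
\def\Set{\mathsf{Set}}
\def\Spc{\mathsf{Spc}}
\def\Fun{\mathrm{Fun}}
\def\Hom{\mathrm{Hom}}
\def\op{\mathrm{op}}
\def\id{\mathrm{id}}
\def\PP{\mathcal{P}}
\def\FF{\mathcal{F}}
\def\one{\mathbf{1}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{An explicit inverse to the cubical nerve of directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

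\begin{abstract}
We give a short proof of the theorem of Eldridge, Ivanov, Xu, Yau and Zhang that directed graphs, localized at the maps inducing isomorphisms on cubical homotopy groups, model the $\infty$-category of spaces. The inverse of the cubical nerve is written down directly: it takes a cubical set to the Hasse diagram of its cubes, placed in all possible ways on the faces of an infinite cube. The required comparison of homotopy groups is deduced from the lemma behind Quillen's Theorem~B.
\end{abstract}

\maketitle

\tableofcontents

\section*{\bf Introduction}

The $A$-groups of a graph \cite{BKLW01} are defined by mapping grids into it, up to subdivision and homotopy. Confirming a conjecture of \cite{BBdLL06}, Carranza and Kapulkin \cite{CK24} identified them with the homotopy groups of a cubical set, the \emph{cubical nerve} $N_1G$. Homotopy theory for digraphs (directed graphs) goes back to \cite{GLMY14}, and the corresponding groups $A_n(G)$, which we call \emph{cubical homotopy groups}, were defined in \cite{LWYZ24}.

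The \emph{discrete homotopy hypothesis} asks whether the nerve becomes an equivalence once the maps inducing isomorphisms on $A_*$ are inverted. For undirected graphs, the version for $n$-types is true \cite{CK26}, while the full statement was recently disproved by Ivanov and Xu \cite{IX26}. For digraphs it was proved by Eldridge, Ivanov, Xu, Yau and Zhang \cite{EIXYZ26}. We give a new proof of their result. Write $\DGra_\infty$ for the $\infty$-categorical localization of the category of all digraphs at these maps, and $\Spc$ for the $\infty$-category of spaces.

\begin{theorem*}[Th.~\ref{th:main}]
The cubical nerve induces an equivalence of $\infty$-categories
\[
N:\DGra_\infty\xrightarrow{\ \simeq\ }\Spc.
\]
Its inverse is induced by the functor $D:\cSet\to\DGra$ of Definition~\ref{def:D}.
\end{theorem*}

The proof in \cite{EIXYZ26}, the only earlier one known to us, begins by showing that a larger nerve $N_\infty G$ is a Kan complex weakly equivalent to $N_1G$. It then makes digraphs into a category of fibrant objects to see that $N$ is conservative, develops a theory of cofibrations to see that $N$ preserves colimits, and uses a calculus of fractions to see that $N$ is corepresentable. These structures are of independent interest, but none of them is needed below. We quote no result about digraphs, and use only the four general facts about spaces and cubical sets listed in Subsection~\ref{sub:cubical}.

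Our argument has two independent parts. The first identifies $A_n(G)$ with $\pi_n(NG)$. This was proved in \cite[\S 2]{EIXYZ26}, following \cite{CK24}, and also by Kishimoto and Tong \cite{KT26}, in each case through a fibrant replacement. We show instead that $N$ takes the loop digraph to the loop space, by applying Quillen's lemma \cite{Qui73} to the path digraph.

The second part concerns $D$. A vertex of $DX$ is a face of the infinite cube labeled by a cube of $X$, and arrows are inclusions of codimension one. A directed cube in $DX$ is determined by the faces it visits and the label at its last vertex. Consequently the space $NDX$ is a colimit of values of $X$, and everything reduces to the case $X=\Box^n$.

Several ideas here are borrowed. The observation that a directed cube is controlled by its last vertex underlies the nerve theorem of \cite[\S 4]{EIXYZ26}. Hasse diagrams of face posets were used to realize the homology of simplicial complexes by digraphs in \cite{GMY14,GM23}. A different explicit inverse, for $n$-types of graphs, is built from cones in \cite{CK26}. Constructing an inverse from a category of elements and testing it on representables is the method of Grothendieck's test categories \cite{Cis06}; compare also Raptis's theorem that posets model spaces \cite{Rap10}. The infinite cube plays the role of the natural numbers in Segal's unraveling of a category \cite{Seg68}. What we add is the functor $D$ with the computation of its nerve, and the argument for the first part.

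Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:loops} compares the homotopy groups. In Section~\ref{sec:hasse} we construct $D$ and prove that $NDX\simeq|X|$. In Section~\ref{sec:main} we prove that the last vertex map $DN_1G\to G$ is a weak equivalence and deduce the theorem.

\section{\bf Digraphs and cubical nerves}\label{sec:prelim}

In this section we recall the objects that appear in the theorem, with the conventions of \cite{EIXYZ26}, and prove two elementary lemmas about them.

\subsection{Cubical homotopy groups}
We first define $A_n(G)$ and express it as a sequential colimit.

\begin{definition}[Digraphs and homotopies]
A \emph{digraph} is a set of vertices with a reflexive relation $\to$. Digraphs and relation-preserving maps form the category $\DGra$. The \emph{box product} $G\otimes H$ has as vertices the pairs $(g,h)$, and an arrow in it is an arrow in one coordinate and an equality in the other. The \emph{box hom} $H^G$ has as vertices the maps $G\to H$, with $f\to f'$ if $f(g)\to f'(g)$ for all $g$. Thus $\Hom(K\otimes G,H)\cong\Hom(K,H^G)$.

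We write $\pi_0G$ for the set of components of $G$, with directions ignored. Two maps $f,f':G\to H$ are \emph{adjacent} if $f\to f'$ or $f'\to f$ in $H^G$, and \emph{homotopic} if they lie in the same component of $H^G$. Composition with a fixed map, on either side, preserves arrows between maps.
\end{definition}

\begin{definition}[Intervals and cubes]
An \emph{interval} is a digraph obtained by orienting each edge of the path $0,1,\dots,k$ in one direction. A \emph{shrinking} is a digraph map between intervals that is monotone and surjective. Let $I_\infty$ be the digraph
\[
0\to1\leftarrow2\to3\leftarrow4\to\cdots,
\]
and let $I_m$ be the interval induced on $\{0,\dots,m\}$. We put $Q^n=I_1^{\otimes n}$ and call $\one=(1,\dots,1)$ the \emph{last vertex} of $Q^n$.
\end{definition}

\begin{example}[Contractions]\label{ex:contraction}
The maps $t\mapsto\min(t,j)$, applied to one coordinate after another, show that the identity of $I_m^{\otimes n}$ is homotopic to a constant. More precisely, for any vertex $v$ of $Q^n$ there are endomorphisms
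\[
\id=h_0\to h_1\leftarrow h_2\to\cdots\leftarrow h_{2n}
\]
of $Q^n$, all fixing $v$, with $h_{2n}$ constant. Namely, let $h_{2i}$ replace the first $i$ coordinates by those of $v$, and let $h_{2i-1}$ be $h_{2i}$ if $v_i=1$ and $h_{2i-2}$ if $v_i=0$.
\end{example}

\begin{definition}[Cubical homotopy groups]
Let $(G,g)$ be a pointed digraph. For intervals $J_1,\dots,J_n$, let $M(J_1,\dots,J_n)$ be the induced subdigraph of $G^{J_1\otimes\dots\otimes J_n}$ on the maps that take the value $g$ whenever some coordinate is an endpoint. Shrinkings act by precomposition, and we set
\[
A_n(G,g)=\colim\ \pi_0M(J_1,\dots,J_n),
\]
the colimit of sets over all $n$-tuples of intervals and shrinkings. A map $\varphi:G\to H$ is a \emph{cubical weak equivalence} if it induces a bijection $\pi_0G\to\pi_0H$ and bijections $A_n(G,g)\to A_n(H,\varphi(g))$ for all $g$ and all $n\geq1$. The localization of $\DGra$ at these maps is $\DGra_\infty$.
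\end{definition}

For $n\geq1$ the induced maps are group homomorphisms, so it makes no difference whether one asks for bijections or isomorphisms. The next lemma is known \cite[\S\S 1.2--1.3]{EIXYZ26}; we include a proof.

\begin{lemma}\label{lem:sequential}
The canonical map $\colim_m\pi_0M(I_m,\dots,I_m)\to A_n(G,g)$ is bijective, where the transition maps are induced by the shrinkings $I_{m+1}\to I_m$, $t\mapsto\min(t,m)$.
\end{lemma}

\begin{proof}
We claim that any two shrinkings $J\to J'$ are homotopic through shrinkings. A shrinking is given by the list $e_1<\dots<e_k$ of the edges of $J$ that it does not collapse, subject only to the condition that $e_i$ is oriented like the $i$-th edge of $J'$. Changing a single $e_i$ gives an adjacent map. Given two lists $(e_i)$ and $(e'_i)$, we can pass from either of them to $(\min(e_i,e_i'))$ by changing the first entry, then the second, and so on. This proves the claim.

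Let $f\in M(J_1,\dots,J_n)$. For large $m$ there are shrinkings $s_i:I_m\to J_i$, since $I_m$ has many alternating edges. By the claim, the class of $f\circ(s_1\otimes\dots\otimes s_n)$ in the sequential colimit is independent of $m$ and of the $s_i$. It is therefore unchanged when $f$ is precomposed with shrinkings, and it defines the inverse map.
\end{proof}

\subsection{Cubical sets}\label{sub:cubical}
Here we state the general facts on which the proof relies. From now on all colimits are taken in the $\infty$-categorical sense, and sets are regarded as discrete spaces.

Let $\Box$ be the box category with connections. Its objects are the posets $[1]^n$, and its morphisms are generated by the maps that insert a coordinate $0$ or $1$, delete a coordinate, or replace two consecutive coordinates by their maximum or minimum. We regard $\cSet=\Fun(\Box^\op,\Set)$ as a full subcategory of $\PP(\Box)=\Fun(\Box^\op,\Spc)$. For a cubical set $X$, we write $\Box/X$ for the category of its cubes $\Box^n\to X$, and $|X|$ for its geometric realization. Let $W$ be the class of maps whose realization is a homotopy equivalence. The functor
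\[
L:\PP(\Box)\longrightarrow\Spc,\qquad LX=\colim_{[1]^n\in\Box^\op}X_n,
\]
preserves colimits and takes each $\Box^n$ to a contractible space.

\begin{itemize}
\item[(C1)] Realization induces an equivalence $\cSet[W^{-1}]\simeq\Spc$, and $|X|\simeq LX$ naturally in $X\in\cSet$.
\item[(C2)] For $X\in\cSet$, the map $\colim_{\Box^n\to X}L\Box^n\to LX$ is an equivalence. Every colimit-preserving functor $\PP(\Box)\to\Spc$ that takes each $\Box^n$ to a contractible space is equivalent to $L$.
\item[(C3)] Let $\Phi:(\Box/X)^\op\to\Set$ be a functor, and let $Y$ be the cubical set with $Y_n=\coprod_{x\in X_n}\Phi(x)$. Then $\colim\Phi\simeq LY$, naturally. In particular, $\colim_{(\Box/X)^\op}*\simeq LX$.
\item[(C4)] If $C$ is a small category and $\Phi:C\to\Spc$ takes all morphisms to equivalences, then $\Phi(c)\to\colim_C\Phi\to\colim_C*$ is a fiber sequence over each object $c$.
\end{itemize}

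The first half of (C1) is \cite[Cor.~2.25]{CK23}. The second half is the usual induction over cells: the map $LX\simeq\colim_{\Box^n\to X}|\Box^n|\to|X|$ is an equivalence on representables, and both sides preserve coproducts, pushouts along monomorphisms and unions of sequences. See \cite[Cor.~1.3.10]{Cis19} and \cite[\S 1]{DKLS24} for this induction, or \cite[Cor.~3.14]{ACK25} for the statement. Fact (C2) follows from the universal property of presheaves \cite[Lem.~5.1.5.3, Th.~5.1.5.6]{Lur09}. In (C3), both sides are the classifying space of $\Box/Y$. Fact (C4) is the lemma used to prove Theorem~B in \cite[\S 1]{Qui73}; see also \cite[Lem.~IV.5.7]{GJ99}.

\subsection{The cubical nerve}
We define the nerve and check that it respects homotopies, including certain infinite ones.

\begin{definition}[Cubical nerve]
Each morphism $[1]^l\to[1]^n$ of $\Box$ is a digraph map $Q^l\to Q^n$. The \emph{cubical nerve} of a digraph $G$ is the cubical set with $(N_1G)_n=\Hom(Q^n,G)$. We put $NG=|N_1G|\simeq LN_1G$. Note that $\pi_0NG=\pi_0G$.
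\end{definition}

\begin{lemma}\label{lem:homotopy}
Let $f_0,f_1,\ldots$ and $f$ be digraph maps $G\to H$. Suppose that $f_j$ is adjacent to $f_{j+1}$ for all $j$, and that for each vertex $g$ we have $f_j(g)=f(g)$ for large $j$. Then $Nf_0\simeq Nf$. In particular, $N$ takes homotopic maps to homotopic maps, and $NQ^n\simeq*$.
\end{lemma}

\begin{proof}
An arrow between $f_j$ and $f_{j+1}$ is a map $h:G\otimes I_1\to H$. Sending an $n$-cube $x:Q^n\to G$ to the $(n+1)$-cube $h\circ(x\otimes\id)$ gives a homotopy $NG\times[0,1]\to NH$ between $Nf_j$ and $Nf_{j+1}$. If $f_jx=f_{j+1}x$, this $(n+1)$-cube is degenerate in the last coordinate, so the homotopy is stationary on $x$. Since $Q^n$ is finite, for a given $x$ this happens for all large $j$. Hence the concatenation of these homotopies extends continuously to $NG\times[0,\infty]$, with $Nf$ at $\infty$.
\end{proof}

\section{\bf Cubical weak equivalences}\label{sec:loops}

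In this section we show that the cubical weak equivalences are exactly the maps inverted by $N$. Throughout, $(G,g)$ is a pointed digraph.

\subsection{Path and loop digraphs}
We use a variant of the path and loop digraphs of \cite{BBdLL06,CK24,LWYZ24}, together with the digraph of paths lying over a given cube.

\begin{definition}[Paths, loops and lifts]
Let $PG$ be the induced subdigraph of $G^{I_\infty}$ on the sequences $\gamma=(\gamma_0,\gamma_1,\dots)$ that are eventually equal to $g$. Define $p:PG\to G$ by $p(\gamma)=\gamma_0$. The \emph{loop digraph} is $\Omega G=p^{-1}(g)$, pointed by the constant sequence.

For a cube $c:Q^n\to G$, let $\Gamma(c)$ be the induced subdigraph of $(PG)^{Q^n}$ on the lifts of $c$ along $p$. Since $Q^n$ is finite, a vertex of $\Gamma(c)$ is the same as a sequence
\[
c=\gamma_0\to\gamma_1\leftarrow\gamma_2\to\cdots
\]
in $G^{Q^n}$ that is eventually the constant cube at $g$. Arrows are termwise. Precomposition makes $\Gamma$ a functor $(\Box/N_1G)^\op\to\DGra$, and $\Gamma(g)=\Omega G$.
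\end{definition}

\begin{lemma}\label{lem:delay}
The space $NPG$ is contractible. Moreover, the map $\sigma:\Gamma(c)\to\Gamma(c)$ given by $\sigma\gamma=(c,c,\gamma_0,\gamma_1,\dots)$ satisfies $N\sigma\simeq\id$.
\end{lemma}

\begin{proof}
Consider the endomorphisms of $I_\infty$ given by
\[
r_j(t)=\max(t,j),\qquad s_j(t)=\max(\min(t,j),\,t-2).
\]
(The $s_j$ come from \cite{LT04}; see \cite[Lem.~2.11]{Yam26}.) Where $r_j$ and $r_{j+1}$ differ, their values are $j$ and $j+1$ respectively, so they are adjacent. The same holds for $s_j$ and $s_{j+1}$, and $s_j(0)=0$.

The maps $\gamma\mapsto\gamma r_j$ on $PG$ begin with the identity and eventually send each $\gamma$ to the constant sequence at $g$. The maps $\gamma\mapsto\gamma s_j$ on $\Gamma(c)$ begin with $\sigma$ and eventually fix each $\gamma$. Apply Lemma~\ref{lem:homotopy} to both sequences.
\end{proof}

\begin{lemma}\label{lem:constant}
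The functor $N\Gamma:(\Box/N_1G)^\op\to\Spc$ takes all morphisms to equivalences.
\end{lemma}

\begin{proof}
By the two-out-of-three property, it is enough to treat the restriction $\rho:\Gamma(c)\to\Gamma(c(v))$ from a cube $c:Q^n\to G$ to one of its vertices $v$. Take $h_0,\dots,h_{2n}$ as in Example~\ref{ex:contraction}. Regarding vertices of $G$ as constant cubes, define
\[
\lambda:\Gamma(c(v))\to\Gamma(c),\qquad
\lambda\delta=(ch_0,\dots,ch_{2n-1},\delta_0,\delta_1,\dots).
\]
This is well defined because $\delta_0=ch_{2n}$. Since each $h_j$ fixes $v$, we have $\rho\lambda=\sigma^n$.

For $0\leq j\leq2n$ and $\gamma\in\Gamma(c)$, put
\[
f_j(\gamma)_t=(\sigma^n\gamma)_t\circ h_{\min(t,j)}.
\]
In passing from $t$ to $t+1$, the first factor stays equal to $c$ if $t<j$, and the second stays equal to $h_j$ if $t\geq j$. The other factor moves along an arrow directed as in $I_\infty$. Hence $f_j$ is a digraph map $\Gamma(c)\to\Gamma(c)$. It is adjacent to $f_{j+1}$ because $h_j$ is adjacent to $h_{j+1}$. Finally, $f_0=\sigma^n$ and $f_{2n}=\lambda\rho$. By Lemma~\ref{lem:delay}, $N\lambda$ is a homotopy inverse of $N\rho$.
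\end{proof}

\begin{lemma}\label{lem:total}
The colimit of $N\Gamma$ is contractible.
\end{lemma}

\begin{proof}
Let $E_l$ be the induced subdigraph of $(PG)^{Q^l}$ on the maps $e$ for which $pe$ is constant. By Example~\ref{ex:contraction}, precomposition with a contraction of $Q^l$ makes the identity of $E_l$ homotopic to a map that factors through $PG$. So $NE_l\simeq*$ by Lemma~\ref{lem:delay}.

There is a bijection, natural in $[1]^n\in\Box$,
\[
\coprod_{c:Q^n\to G}\Hom(Q^l,\Gamma(c))\cong\Hom(Q^n,E_l),
\]
since both sides consist of the maps $f:Q^n\otimes Q^l\to PG$ such that $pf(v,w)$ does not depend on $w$. Thus $\colim_c\Hom(Q^l,\Gamma(c))\simeq NE_l\simeq*$ by (C3). Interchanging two colimits, we get
\[
\colim_cN\Gamma(c)\simeq\colim_{[1]^l\in\Box^\op}\ \colim_c\Hom(Q^l,\Gamma(c))\simeq\colim_{\Box^\op}*=L\Box^0\simeq*.\qedhere
\]
\end{proof}

\subsection{Homotopy groups of the nerve}
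The comparison now follows from Quillen's lemma.

\begin{theorem}\label{th:groups}
For $n\geq0$ there is a bijection $A_n(G,g)\cong\pi_n(NG,g)$, natural in $(G,g)$. Consequently, a digraph map $\varphi$ is a cubical weak equivalence if and only if $N\varphi$ is an equivalence.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:constant}, (C3) and (C4) give a fiber sequence
\[
N\Omega G\longrightarrow\colim N\Gamma\longrightarrow NG,
\]
natural in $(G,g)$. Its middle term is contractible by Lemma~\ref{lem:total}, so the connecting maps $\pi_{k+1}(NG)\to\pi_k(N\Omega G)$ are bijective for all $k\geq0$. By iteration, $\pi_n(NG,g)\cong\pi_0(\Omega^nG)$.

A vertex of $\Omega^nG$ is a map $I_\infty^{\otimes n}\to G$ that equals $g$ outside a finite set and wherever some coordinate is $0$. Arrows are pointwise. Thus $\Omega^nG$ is the increasing union of the digraphs $M(I_m,\dots,I_m)$, whose vertices are extended by the value $g$. Lemma~\ref{lem:sequential} now gives $\pi_0(\Omega^nG)\cong A_n(G,g)$. The last assertion follows by Whitehead's theorem, because every component of $NG$ contains a vertex of $G$.
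\end{proof}

\section{\bf The Hasse digraph of a cubical set}\label{sec:hasse}

In this section we associate a digraph $DX$ with each cubical set $X$ and show that its nerve has the homotopy type of $X$. Nothing from Section~\ref{sec:loops} is used.

\subsection{The construction}
The cubes of $X$ form a category. We obtain a poset by also recording a position for each cube.

\begin{definition}[Faces of the infinite cube]
A \emph{face} is a product $F=F_1\times F_2\times\cdots$ of nonempty subsets of $\{0,1\}$, with $F_i=\{0\}$ for all but finitely many $i$. Its \emph{dimension} is the number of indices $i$ with $F_i=\{0,1\}$. Let $\FF$ be the poset of faces under inclusion. Keeping only these coordinates, in their order, identifies $F$ with $[1]^{\dim F}$ and defines a functor $\FF\to\Box$. We write $X(F)=X_{\dim F}$, and $x|_{F'}$ for the restriction of $x\in X(F)$ to a face $F'\subseteq F$.
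\end{definition}

\begin{definition}[Hasse digraph]\label{def:D}
The \emph{Hasse digraph} $DX$ of a cubical set $X$ has as vertices the pairs $(F,x)$ with $F\in\FF$ and $x\in X(F)$, where $x$ may be degenerate. Its arrows are
\[
(F',x|_{F'})\longrightarrow(F,x),\qquad F'\subseteq F,\quad\dim F-\dim F'\leq1.
\]
This defines a functor $D:\cSet\to\DGra$. We identify the vertices of $D\Box^0$ with faces.
\end{definition}

\begin{lemma}\label{lem:cubes}
The functor $ND:\cSet\to\Spc$ extends to a colimit-preserving functor $\PP(\Box)\to\Spc$.
\end{lemma}

\begin{proof}
Consider a map $Q^n\to DX$, $v\mapsto(F_v,x_v)$. From every vertex $v$ there is a directed path to $\one$, so $F_v\subseteq F_\one$ and $x_v=x_\one|_{F_v}$. Conversely, a map $c:Q^n\to D\Box^0$ and an element $x\in X(c(\one))$ define a map $Q^n\to DX$ by $v\mapsto(c(v),x|_{c(v)})$. Therefore
\[
(N_1DX)_n\cong\coprod_{c\in(N_1D\Box^0)_n}X(c(\one)),
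\]
and a morphism $\theta$ of $\Box$ acts by $(c,x)\mapsto(c\theta,x|_{c\theta(\one)})$. The rule $c\mapsto c(\one)$ is a functor from $C=\Box/N_1D\Box^0$ to $\FF$, and (C3) gives a natural equivalence
\[
NDX\simeq\colim_{c\in C^\op}X(c(\one)).
\]
The right-hand side is defined for all $X\in\PP(\Box)$. It preserves colimits, because colimits of presheaves are computed objectwise.
\end{proof}

\subsection{The nerve of the Hasse digraph}
It remains to compute $ND$ on the standard cubes. We contract them using coordinates of the infinite cube that are not yet occupied.

\begin{lemma}\label{lem:contractible}
The space $ND\Box^n$ is contractible for every $n\geq0$.
\end{lemma}

\begin{proof}
Let $D_mX$ be the induced subdigraph of $DX$ on the pairs $(F,x)$ with $F_i=\{0\}$ for all $i>m$. The space $ND\Box^n$ is nonempty, and each of its compact subsets lies in some $ND_m\Box^n$. By Lemma~\ref{lem:homotopy}, it suffices to show that every inclusion $D_m\Box^n\to D\Box^n$ is homotopic to a constant map. We argue by induction on $n$, for all $m$ at once. The case $n=0$ holds by Example~\ref{ex:contraction}, since $D_m\Box^0\cong I_2^{\otimes m}$.

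Let $n\geq1$. A vertex of $D_m\Box^n$ consists of a face $F$ and a morphism $x:F\to[1]^n$ of $\Box$. For nonempty $S\subseteq\{0,1\}$, let $F^S$ be the face obtained from $F$ by replacing $F_{m+1}=\{0\}$ with $S$. Then $F^{\{0,1\}}\cong F\times[1]$, with the new coordinate last, and
\[
\tilde x:F\times[1]\to[1]^n,\qquad
\tilde x(v,t)=\bigl(x_1(v),\dots,x_{n-1}(v),\max(x_n(v),t)\bigr)
\]
is a morphism of $\Box$. The formation of $\tilde x$ commutes with restriction to faces of $F$. Hence $u_S(F,x)=(F^S,\tilde x|_{F^S})$ defines three digraph maps $D_m\Box^n\to D\Box^n$, and there are arrows
\[
u_{\{0\}}\to u_{\{0,1\}}\leftarrow u_{\{1\}}.
\]
The map $u_{\{0\}}$ is the inclusion. The map $u_{\{1\}}$ factors through $D_{m+1}\Box^{n-1}\subseteq D\Box^{n-1}$, where $\Box^{n-1}\subseteq\Box^n$ is the face on which the last coordinate is $1$. So it is homotopic to a constant by induction.
\end{proof}

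\begin{proposition}\label{prop:ND}
There is an equivalence $NDX\simeq LX$, natural in $X\in\cSet$.
\end{proposition}

\begin{proof}
Combine Lemmas~\ref{lem:cubes} and~\ref{lem:contractible} with (C2).
\end{proof}

\section{\bf Equivalence with spaces}\label{sec:main}

In this section we treat the other composite, $DN_1$, and complete the proof.

\subsection{The last vertex map}
This composite is related to the identity by a single natural map.

\begin{definition}[Last vertex map]
A vertex of $DN_1G$ is a face $F$ together with a map $x:Q^{\dim F}\to G$. Define
\[
\varepsilon_G:DN_1G\longrightarrow G,\qquad\varepsilon_G(F,x)=x(\one).
\]
The last vertex of a codimension one face of a cube either equals $\one$ or has an arrow to $\one$. So $\varepsilon_G$ is a digraph map, and it is natural in $G$.
\end{definition}

\begin{proposition}\label{prop:DN}
For every digraph $G$, the map $N\varepsilon_G$ is an equivalence.
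\end{proposition}

\begin{proof}
Put $X=N_1G$, and let $\eta:\Box^n\to N_1Q^n$ classify the identity of $Q^n$. A cube $x:\Box^n\to X$ corresponds to a map $\bar x:Q^n\to G$, and $x=N_1\bar x\circ\eta$. By the naturality of $\varepsilon$, we have a commutative diagram
\[
\begin{tikzcd}[column sep=5em]
N_1D\Box^n\ar[r,"N_1(\varepsilon\circ D\eta)"]\ar[d,"N_1Dx"']
&N_1Q^n\ar[d,"N_1\bar x"]
&\Box^n\ar[l,"\eta"']\ar[d,"x"]\\
N_1DX\ar[r,"N_1\varepsilon_G"]
&X
&X,\ar[l,equal]
\end{tikzcd}
\]
natural in $x\in\Box/X$. Applying $L$ and taking the colimit over $x$, we obtain
\[
\begin{tikzcd}[column sep=3em]
\colim_xND\Box^n\ar[r]\ar[d]
&\colim_xNQ^n\ar[d]
&\colim_xL\Box^n\ar[l]\ar[d]\\
NDX\ar[r,"N\varepsilon_G"]
&NG
&LX.\ar[l,equal]
\end{tikzcd}
\]
The upper horizontal maps are equivalences, because $ND\Box^n$, $NQ^n$ and $L\Box^n$ are all contractible. The right vertical map is an equivalence by (C2), and so is the left one, since $ND\simeq L$ by Proposition~\ref{prop:ND}. The right square now shows that the middle vertical map is an equivalence, and the left square shows that $N\varepsilon_G$ is one.
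\end{proof}

\subsection{The main result}
We now put the two parts together.

\begin{theorem}\label{th:main}
The functors $N_1$ and $D$ induce mutually inverse equivalences
\[
\DGra_\infty\simeq\cSet[W^{-1}]\simeq\Spc.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{th:groups}, the cubical weak equivalences are precisely the maps that $N_1$ sends to $W$. Together with Proposition~\ref{prop:ND}, this shows that $D$ sends $W$ to cubical weak equivalences. So both functors descend to the localizations.

By (C1), the functor $L:\cSet\to\Spc$ is the localization at $W$. The equivalence $LN_1D\simeq L$ of Proposition~\ref{prop:ND} therefore identifies the endofunctor induced by $N_1D$ with the identity. By Proposition~\ref{prop:DN} and Theorem~\ref{th:groups}, $\varepsilon:DN_1\to\id$ is a natural cubical weak equivalence, so $DN_1$ also induces the identity.
\end{proof}

\begin{corollary}
The theorem remains true for every full subcategory of $\DGra$ that contains all the digraphs $DX$, for example for digraphs with no directed cycles other than degenerate ones.
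\end{corollary}

\begin{proof}
The functors $N_1$, $D$ and the map $\varepsilon$ restrict to such a subcategory, and the same proof applies. Each non-degenerate arrow of $DX$ raises $\dim F$ by one, which gives the example.
\end{proof}

\begin{remark}[The role of directions]
Directions are essential in Lemma~\ref{lem:cubes}. If the arrows of $DX$ were made symmetric, the faces visited by a cube in $DX$ would no longer have to lie in the face at its last vertex. By \cite{IX26}, no other construction can serve as an inverse for undirected graphs.
\end{remark}

\begin{thebibliography}{EIXYZ26}

\bibitem[ACK25]{ACK25}
K.~Arakawa, D.~Carranza and K.~Kapulkin, \emph{Derived mapping spaces of $\infty$-categories}, arXiv:2509.10288.

\bibitem[BBdLL06]{BBdLL06}
E.~Babson, H.~Barcelo, M.~de Longueville and R.~Laubenbacher, \emph{Homotopy theory of graphs}, J. Algebraic Combin. \textbf{24} (2006), 31--44.

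\bibitem[BKLW01]{BKLW01}
H.~Barcelo, X.~Kramer, R.~Laubenbacher and C.~Weaver, \emph{Foundations of a connectivity theory for simplicial complexes}, Adv. in Appl. Math. \textbf{26} (2001), 97--128.

\bibitem[CK23]{CK23}
D.~Carranza and K.~Kapulkin, \emph{Homotopy groups of cubical sets}, Expo. Math. \textbf{41} (2023).

\bibitem[CK24]{CK24}
D.~Carranza and K.~Kapulkin, \emph{Cubical setting for discrete homotopy theory, revisited}, Compos. Math. \textbf{160} (2024), 2856--2903.

\bibitem[CK26]{CK26}
D.~Carranza and K.~Kapulkin, \emph{Discrete homotopy hypothesis for $n$-types}, arXiv:2602.19293.

\bibitem[Cis06]{Cis06}
D.-C.~Cisinski, \emph{Les pr\'efaisceaux comme mod\`eles des types d'homotopie}, Ast\'erisque \textbf{308} (2006).

\bibitem[Cis19]{Cis19}
D.-C.~Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge University Press, 2019.

\bibitem[DKLS24]{DKLS24}
B.~Doherty, K.~Kapulkin, Z.~Lindsey and C.~Sattler, \emph{Cubical models of $(\infty,1)$-categories}, Mem. Amer. Math. Soc. \textbf{297} (2024).

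\bibitem[EIXYZ26]{EIXYZ26}
B.~Eldridge, S.~O.~Ivanov, X.~Xu, S.-T.~Yau and M.~Zhang, \emph{The discrete homotopy hypothesis for directed graphs}, arXiv:2605.04959.

\bibitem[GJ99]{GJ99}
P.~G.~Goerss and J.~F.~Jardine, \emph{Simplicial homotopy theory}, Birkh\"auser, 1999.

\bibitem[GLMY14]{GLMY14}
A.~Grigor'yan, Y.~Lin, Y.~Muranov and S.-T.~Yau, \emph{Homotopy theory for digraphs}, Pure Appl. Math. Q. \textbf{10} (2014), 619--674.

\bibitem[GM23]{GM23}
A.~Grigor'yan and Y.~Muranov, \emph{On homology theories of cubical digraphs}, Pacific J. Math. \textbf{322} (2023).

\bibitem[GMY14]{GMY14}
A.~Grigor'yan, Y.~Muranov and S.-T.~Yau, \emph{Graphs associated with simplicial complexes}, Homology Homotopy Appl. \textbf{16} (2014), 295--311.

\bibitem[IX26]{IX26}
S.~O.~Ivanov and X.~Xu, \emph{The discrete homotopy hypothesis fails for undirected graphs}, arXiv:2612.44664.

\bibitem[KT26]{KT26}
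D.~Kishimoto and Y.~Tong, \emph{Discrete homotopy groups of cubical sets}, arXiv:2606.28693.

\bibitem[LT04]{LT04}
B.~Larose and C.~Tardif, \emph{A discrete homotopy theory for binary reflexive structures}, Adv. Math. \textbf{189} (2004), 268--300.

\bibitem[LWYZ24]{LWYZ24}
J.~Li, J.~Wu, S.-T.~Yau and M.~Zhang, \emph{Homotopy groups and Puppe sequence of digraphs}, arXiv:2402.01110.

\bibitem[Lur09]{Lur09}
J.~Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

\bibitem[Qui73]{Qui73}
D.~Quillen, \emph{Higher algebraic $K$-theory: I}, Lecture Notes in Math. \textbf{341}, Springer, 1973, 85--147.

\bibitem[Rap10]{Rap10}
G.~Raptis, \emph{Homotopy theory of posets}, Homology Homotopy Appl. \textbf{12} (2010), 211--230.

\bibitem[Seg68]{Seg68}
G.~Segal, \emph{Classifying spaces and spectral sequences}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{34} (1968), 105--112.

\bibitem[Yam26]{Yam26}
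S.~Yamagata, \emph{Discrete homotopy and cubical homology of posets with an application to subspace arrangements}, arXiv:2612.21870.

\end{thebibliography}

\end{document}
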